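\documentclass{llncs}
\usepackage{amsmath,amssymb}
\def\cNP{\hbox{\rm \sffamily NP}}
\def\rot{\mathrm{rot}}
\def\ind{\mathrm{ind}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Upward Planarity of Embedded Digraphs\\ on Cylinders and Other Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the plane, upward planarity of a digraph with a fixed combinatorial embedding can be tested in polynomial time. We prove that on the rolling cylinder this problem is \cNP-complete, which answers a question of Fulek. The same holds on the standing cylinder and on the sphere, already for 3-connected acyclic digraphs of bounded degree. More generally, the problem is \cNP-hard on every surface containing a two-sided simple closed curve that makes no net turn with respect to the upward direction. This includes every closed surface with a Morse function. The hardness comes with a gap: it is \cNP-hard to tell whether an $n$-vertex digraph has an upward drawing on the round sphere, or needs a surface whose Euler genus plus number of critical points exceeds $n^{1-\varepsilon}$. If only the topology of the surface and the indices of its singular points are prescribed, we obtain a dichotomy. The problem is \cNP-hard if a curve as above exists, and it reduces to bipartite matching otherwise.
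\end{abstract}

\section{Introduction}

Many planarity problems with additional constraints become easy once the combinatorial embedding is fixed. The standard example is upward planarity, which asks for a crossing-free drawing of a digraph with all edges pointing up. It is \cNP-complete in general~\cite{GT01}. For embedded digraphs, and hence for 3-connected ones, Bertolazzi, Di Battista, Liotta and Mannino~\cite{BBLM94} reduced it in 1994 to a matching problem between the sources and sinks on one side and the faces on the other.

Fulek~\cite{F16} used a matching of this kind to test c-planarity of embedded cyclic clustered graphs. He noted that the theorem of Bertolazzi et al.\ has no evident analogue on the rolling cylinder, where all edges wind in the same direction, and he raised the question whether the fixed-embedding problem there is polynomial or \cNP-hard~\cite[Section~2.1]{F16}. C-planarity itself has since been shown to be polynomial~\cite{BFR23,FT22}, and very recently so has simultaneous planarity of two graphs~\cite{FPR26}. To our knowledge the question about the cylinder has remained open.

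Upward drawings on other surfaces were first studied in order theory; see, e.g.,~\cite{FRU92}. Auer et al.~\cite{ABBG11} introduced a general setting in which a vector field defines the upward direction. Without a prescribed embedding, testing is \cNP-hard on the sphere~\cite{HRK98} and on the standing and rolling cylinders~\cite{ABBG11}. Polynomial algorithms are known on the sphere for embedded digraphs with one source~\cite{DH08}, on the rolling cylinder for strongly connected digraphs~\cite{ABBH13} (see also~\cite{ABBGH15}), and on the rolling cylinder and the torus when the levels of all vertices are prescribed~\cite{ADDFPR16}. The work closest to ours concerns orthogonal drawings on a cylinder. Barth et al.~\cite{BNRW21} show that a locally consistent choice of angles is drawable exactly if it has no so-called strictly monotone cycle. By transferring an earlier reduction for the sphere, they also show that minimizing bends with a fixed embedding is \cNP-hard there.

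In the present work we answer Fulek's question, and we determine for which types of surfaces the theorem of Bertolazzi et al.\ extends.

\medskip\noindent{\bf Notation.}
A \emph{sloped surface} is a pair $(S,\omega)$. Here $S$ is obtained from a connected closed smooth surface $\overline S$ by removing finitely many points, the \emph{punctures}, and $\omega$ is a smooth closed 1-form on $S$ with finitely many zeros. Thus, locally $\omega=dh$ for a height function $h$, and the zeros are the critical points of $h$. We write $\Sigma$ for $S$ with the zeros removed. The \emph{complexity} of $(S,\omega)$ is the Euler genus of $\overline S$ plus the number of punctures and zeros.

The basic examples are the \emph{plane} $\R\times\R$, the \emph{standing cylinder} $\R/\Z\times\R$, the \emph{rolling cylinder} $\R\times\R/\Z$ and the torus $\R/\Z\times\R/\Z$, all with $\omega=dy$ for the second coordinate $y$. Every closed surface with a Morse function is another example. By the \emph{sphere} we mean the round sphere with its usual height.

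An \emph{upward drawing} of a digraph $G$ is a crossing-free drawing in which every edge is a piecewise smooth arc along which $\omega$ is positive, except at zeros of $\omega$. Edges with a common endpoint in $\Sigma$ leave it in distinct directions. (Drawings by continuous monotone arcs can be smoothed to this form.) A \emph{combinatorial embedding} prescribes the \emph{rotation}, i.e., the cyclic order of the edges, at each vertex. A drawing \emph{respects} it if a neighborhood of the drawing can be oriented so that the rotations are as prescribed. By Whitney's theorem, a 3-connected planar graph has only one planar embedding up to reflection.

\begin{theorem}\label{thm:cyl}
On each of the rolling cylinder, the standing cylinder and the sphere, it is \cNP-complete to decide whether a connected digraph has an upward drawing respecting a given combinatorial embedding. This holds already for 3-connected acyclic planar digraphs of maximum degree at most $12$.
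\end{theorem}

The hardness is a special case of our main result. A two-sided simple closed smooth curve in $\Sigma$ is \emph{balanced} if its tangent makes no net turn with respect to the gradient of the height. A horizontal circle on the standing cylinder and a vertical circle on the rolling cylinder are balanced. The plane has no balanced curve.

\begin{theorem}\label{thm:gap}
Let $(S,\omega)$ be a sloped surface with a balanced curve, and let $0<\varepsilon<1$. For 3-connected acyclic planar digraphs $G$ of maximum degree at most $12$ it is \cNP-hard to distinguish between the following cases.
\begin{enumerate}
\item[(a)] $G$ has an upward drawing inside an annulus on $(S,\omega)$, and also on the sphere and on both cylinders.
\item[(b)] Whenever $W\subseteq V(G)$ and $|W|+\kappa\le |V(G)|^{1-\varepsilon}$, the digraph $G-W$ has no upward drawing on any sloped surface of complexity $\kappa$.
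\end{enumerate}
If $S$ is closed, it is also \cNP-hard to decide whether a cellular embedding of a digraph in $S$ is homeomorphic to an upward drawing.
\end{theorem}

Thus, testing is \cNP-hard on every such surface, with or without a prescribed embedding. It also follows that one cannot approximate within a factor of $|V(G)|^{1-\varepsilon}$ the least number of critical points of a Morse function on the sphere for which $G$ has an upward drawing, unless $\mathsf{P}=\cNP$.

The \emph{type} of a sloped surface consists of the homeomorphism type of $\overline S$ and the multiset of indices of the gradient field at the punctures and zeros. The plane has the single index $2$, while the sphere and both cylinders have the indices $1,1$. A type is \emph{plane-like} if $\overline S$ is a sphere and no sub-multiset of the indices sums to $1$. By Lemma~\ref{lem:balanced} below, a balanced curve exists precisely when the type is not plane-like. In particular, Theorem~\ref{thm:gap} applies to all closed sloped surfaces, since on a closed sphere $\omega=dh$ and the regular level curves of $h$ are balanced.

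\begin{theorem}\label{thm:dich}
Fix the type $\tau$ of a sloped surface. Given a connected digraph with a planar combinatorial embedding, consider the question whether it has an upward drawing respecting this embedding on some sloped surface of type $\tau$ without zeros. This problem is solvable in polynomial time if $\tau$ is plane-like, and it is \cNP-hard otherwise.
\end{theorem}

For the type of the plane, our criterion is that of Bertolazzi et al.

\medskip\noindent{\bf Further research directions.}
The algorithm in Theorem~\ref{thm:dich} may choose the height function within its type. We do not know the complexity for an arbitrary fixed surface of plane-like type, such as a plane with a given function having several saddles. Also, for a fixed surface our reduction has quadratic size. It therefore excludes running time $2^{o(\sqrt{|V(G)|})}$ under the Exponential Time Hypothesis, and we do not know whether this is tight.

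\medskip\noindent{\bf Organization.}
Section~\ref{sec:pre} contains an outline and the topological tools. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:red}. In Section~\ref{sec:alg} we prove Theorem~\ref{thm:dich} and complete the proof of Theorem~\ref{thm:cyl}.

\section{Preliminaries}\label{sec:pre}

\subsection{Outline of the approach}

As we follow a path in an upward drawing, its direction alternates between up and down. Counting left half-turns as $+1$ and right half-turns as $-1$ gives each edge an integer label. Our main tool, Lemma~\ref{lem:annulus}, says that two balanced cycles bounding an annulus in $\Sigma$ contain points with almost equal labels. Suppose that one of them is rigid and has all labels close to $0$. Then the other one must get close to $0$ \emph{somewhere}. This condition is a disjunction, and we use it as a clause.

The instance is a cylindrical grid whose rings are clauses and whose spokes are variables. A spoke can be twisted in either direction, which shifts the labels at all the rings it crosses. The ring of a positive clause stays far below $0$ unless one of its variables lifts it, and the ring of a negative clause stays far above $0$ unless one of its variables lowers it. The argument tolerates additive errors and applies in any annulus without zeros. Hence, after repeating the grid many times, a few handles and critical points cannot help.

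Our rigid and flexible spirals resemble the tendrils and wiggles of Garg and Tamassia~\cite{GT01}, although here they never change their embedding. Lemma~\ref{lem:annulus} is an approximate counterpart, for arbitrary closed 1-forms, of the absence of strictly monotone cycles in the drawings of~\cite{BNRW21}.

\subsection{Turning number}

Fix a Riemannian metric, and let $Y$ be the gradient field of $\omega$. Consider a smooth curve in an oriented open part of $\Sigma$. Let $\theta$ be a continuous function along the curve such that $\pi\theta$ is the counter-clockwise angle from $Y$ to the tangent. The curve goes up where $\theta$ is at distance less than $1/2$ from an even integer, and down where the same holds for an odd integer.

The curve is \emph{generic} if its tangencies with level curves are non-degenerate and avoid its endpoints. These finitely many points are its \emph{turns}. At any other point the integer nearest to $\theta$ is the \emph{label}. It increases by $1$ at a \emph{left} turn and decreases by $1$ at a \emph{right} turn. Labels are defined up to a common even constant. They do not depend on the metric, since any two metrics can be deformed into each other.

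A \emph{profile} is a finite sequence of integers in which consecutive terms differ by $1$. The successive labels of a generic curve $\gamma$ form its profile. The \emph{turning number} $\rot(\gamma)$ is the last term minus the first. For an arc it differs from the total change of $\theta$ by less than $1$. For a closed curve it equals that change. It is then invariant under isotopy in $\Sigma$, and it is $0$ for a balanced curve.

For $F\subseteq\overline S$, let $\ind(F)$ be the sum of the indices of the punctures and zeros in $F$. Suppose that $F$ is a compact subsurface lying to the left of its only boundary curve $\gamma\subset\Sigma$. The Poincar\'e--Hopf theorem gives
\[
\rot(\gamma)=2\chi(F)-2\,\ind(F). \tag{$*$}
\]

\begin{lemma}\label{lem:balanced}
A sloped surface has a balanced curve if and only if its type is not plane-like.
\end{lemma}
\begin{proof}
If $\overline S$ is a sphere, this follows from $(*)$, since a disc can enclose any subset of the punctures and zeros. If $\overline S$ is non-orientable, the boundary of a M\"obius band in $\Sigma$ is balanced by $(*)$.

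In the remaining case take two simple closed curves in $\Sigma$ that cross exactly once. If neither is balanced, orient them so that their turning numbers have opposite signs. Resolving the crossing in accordance with the orientations gives a simple closed curve whose turning number is the sum of the two. Up to isotopy it crosses each of them once, so it can replace the one whose turning number is larger in absolute value. As in Euclid's algorithm, repeating this step leads to turning number $0$.
\qed\end{proof}

\begin{lemma}\label{lem:zigzag}
Let a generic arc have profile $\alpha$. Let $\alpha'$ be a profile with the same first and last term that contains $\alpha$ as a subsequence. Then the arc can be changed, inside arbitrarily small discs around interior points and without creating crossings, so that its profile becomes $\alpha'$.
\end{lemma}
\begin{proof}
A small zigzag replaces a term $k$ by $k,k+1,k$ or by $k,k-1,k$, as we wish. By induction on the length, $k$ can be replaced by any profile from $k$ to $k$. Indeed, such a profile with more than one term has an interior local extremum, which is a zigzag. Finally, $\alpha'$ arises from $\alpha$ by replacements of this kind, because a profile from $k$ to $k\pm1$ contains a step from $k$ to $k\pm1$.
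\qed\end{proof}

A \emph{switch} of a path or cycle in a digraph is a vertex at which its two edges both enter or both leave. In an upward drawing in $\Sigma$ we regard paths and cycles as generic curves by rounding their corners, so that the turns are the switches. At a switch, the two edges lie on one side of the level curve and enclose a \emph{convex} wedge on that side. The turn is a left turn exactly if this wedge is to the left of the path.

\subsection{Labels in an annulus}

Let $A\subset\Sigma$ be a compact annulus with smooth boundary curves $C$ and $C'$. Identify $A$ with $\R/\Z\times[0,1]$ so that $C$ is the curve $y=0$. Use the Euclidean metric and orientation, and direct $C$ and $C'$ along $\partial_x$. Suppose that $\rot(C)=0$. Then there is a continuous function $\varphi:A\to\R$ such that $\pi\varphi$ is the angle from $Y$ to $\partial_x$. On both boundary curves we take $\theta=\varphi$, which makes their labels comparable.

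\begin{lemma}\label{lem:annulus}
(i) Along a simple smooth arc in $A$ from $u\in C$ to $u'\in C'$, the total change of $\theta$ differs from $\varphi(u')-\varphi(u)$ by at most $1$.

\noindent (ii) There are points $u\in C$ and $u'\in C'$ with $|\varphi(u')-\varphi(u)|\le1$.
\end{lemma}
\begin{proof}
For (i) we must show that the angle from $\partial_x$ to the tangent changes by at most $\pi$. We use Hopf's secant argument. Lift the arc to a simple arc $P:[0,1]\to\R\times[0,1]$. The direction of $P(s')-P(s)$, understood as the tangent direction for $s=s'$, has a continuous real argument on the triangle $0\le s\le s'\le1$. On the two sides $s=0$ and $s'=1$ this direction lies in the closed upper half-plane. So on their union the argument stays in one interval of length $\pi$. This union contains $(0,0)$ and $(1,1)$, which proves (i).

For (ii) let $Y^\perp$ be $Y$ rotated by a right angle. Neither field vanishes in $A$, so a closed orbit of either one in $A$ cannot bound a disc in $A$, and it is homotopic to $C$ up to orientation. The integral of $\omega$ is positive over a closed orbit of $Y$ and zero over a closed orbit of $Y^\perp$. Put $Z=Y$ if $\int_C\omega=0$, and $Z=Y^\perp$ otherwise. Since $\omega$ is closed, $Z$ has no closed orbit in $A$.

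Extend $Z$ slightly beyond $A$. By the Poincar\'e--Bendixson theorem every orbit leaves $A$ in both time directions. By compactness, the duration of the orbit segments contained in $A$ is bounded. Let $A_0$ and $A_1$ be the sets of points that are joined to $C$ and to $C'$, respectively, by a possibly trivial orbit segment in $A$. These sets are non-empty and cover $A$, and they are closed because the durations are bounded. As $A$ is connected, they intersect. Hence, some orbit segment in $A$ joins $C$ to $C'$. It is a simple arc along which $\theta$ is constant, so (ii) follows from (i).
\qed\end{proof}

\section{Reduction}\label{sec:red}

Fix $q\ge2$ such that $(S,\omega)$ has a generic balanced curve with at most $q$ turns. The sphere and both cylinders have such curves as well. Put
\[
c=q+1,\qquad M=2c+6,\qquad D=7M,
\]
and let $N$ be the constant, depending only on $q$, given by Lemma~\ref{lem:skeleton} below. Note that $M$ and $D$ are even.

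We reduce from monotone 3-SAT, in which every clause is \emph{positive} (no literal is negated) or \emph{negative} (all literals are negated). Ordinary 3-SAT reduces to it in linear size: represent each $\neg\xi$ by a new variable $\xi'$, and add the clauses $\xi\vee\xi'$ and $\neg\xi\vee\neg\xi'$. Let $\Phi$ be an instance with variables $\xi_1,\dots,\xi_n$ and $m$ clauses, where $n\ge3$ and $m\ge2$. Let $t$ be a positive integer.

\medskip\noindent{\bf The grid.}
Take a cylindrical grid with \emph{rings} $C_0,\dots,C_\rho$, where $\rho=(2t+1)(m+1)$, and with $n$ \emph{spokes} running from $C_0$ to $C_\rho$. Spoke $i$ meets $C_j$ in the vertex $v_{ij}$. Rings are traversed in the order of increasing $i$ modulo $n$, and the spokes cross them from right to left. The parts of rings and spokes between consecutive vertices $v_{ij}$ are the \emph{links}.

If $m+1$ divides $j$, then $C_j$ is a \emph{reference ring}. Otherwise it represents the clause with number $j\bmod(m+1)$, and it is called positive or negative accordingly. We define offsets $a_{ij}$ as follows.
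\begin{itemize}
\item On a reference ring, $a_{ij}=0$.
\item On a positive ring, $a_{ij}=-M$ if $\xi_i$ occurs in the clause, and $a_{ij}=-2M$ if not.
\item On a negative ring, $a_{ij}=M$ if $\xi_i$ occurs in the clause, and $a_{ij}=2M$ if not.
\end{itemize}

\noindent{\bf The links.}
Each link is described by a word $\sigma_1\dots\sigma_{2s}$ over $\{+,-,\circ\}$. It becomes a path $u_0u_1\dots u_{2s+1}$ whose edges are directed alternately forward and backward, the first and the last one forward. Thus, $u_1,\dots,u_{2s}$ are switches, while no $v_{ij}$ is a switch of its ring or spoke.

If $\sigma_k=\circ$, then $u_k$ is \emph{free}. Otherwise we add a \emph{flag}. It is a new vertex $z$ joined to $u_{k-1}$ and $u_k$, so that $u_{k-1}u_kz$ bounds a face. Both new edges enter $z$ if $u_{k-1}u_k$ is a forward edge, and both leave $z$ if not. The flag is placed to the right of the path if $\sigma_k=+$, and to the left if $\sigma_k=-$.

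The edge $u_kz$ cannot lie in the convex wedge of the path at $u_k$, since it is on the other side of the level curve. So in every upward drawing in $\Sigma$ with these rotations, the label along the path changes by $+1$ at a letter $+$ and by $-1$ at a letter $-$.

The \emph{word} of a profile lists the signs of its steps. For $a<0<b$, let $\Omega(a,b;d)$ be the profile that starts at $0$, then $N$ times rises to $b$ and falls to $a$, and finally moves monotonically to $d$. It contains every sequence of at most $N$ integers from $[a,b]$ as a subsequence. The links get the following words, all of even length.
\begin{itemize}
\item A link of a reference ring gets the word of $\Omega(-c,c;0)$.
\item A link of a positive ring gets the word of $\Omega(-D,c;-D)$, then $3M$ letters $\circ$, and then the word of the same profile read backwards, from $-D$ to $0$.
\item A link of a negative ring gets the previous word with $+$ and $-$ exchanged.
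\item The link from $v_{i,j-1}$ to $v_{ij}$ gets the word of $\Omega(-D,D;a_{ij}-a_{i,j-1})$. If $C_{j-1}$ or $C_j$ is a reference ring, $M$ letters $\circ$ are appended.
\end{itemize}
Let $B$ be the resulting plane digraph. It is simple and 2-connected, and its degrees are at most $6$. It is acyclic, because every flag is a source or a sink and every link contains a switch.

\medskip\noindent{\bf The prisms.}
In every face of $B$, with boundary cycle $w_1\dots w_s$, we add a cycle $w'_1\dots w'_s$ and the edges $w_iw'_{i+1}$, with indices modulo $s$. Both $w'_iw'_{i+1}$ and $w_iw'_{i+1}$ are directed in the same way as $w_iw_{i+1}$. The two cycles and the edges between them form the \emph{prism} of the face, which is 3-connected. Let $G$ be the union of all prisms.

For $k=1,\dots,t$ and $r=(2k-1)(m+1)$, let $H_k$ be the union of the prisms of all faces of $B$ between $C_{r-1}$ and $C_{r+m+2}$. It contains the reference rings $C_r$ and $C_{r+m+1}$, everything between them, and their flags. Since $m\ge2$, the digraphs $H_1,\dots,H_t$ are pairwise disjoint.

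\begin{lemma}\label{lem:G}
The digraph $G$ is planar and acyclic, has maximum degree at most $12$, and has $O(tnm)$ vertices. Both $G$ and every $H_k$ are 3-connected.
\end{lemma}
\begin{proof}
The map $w'_i\mapsto w_i$ gives a homomorphism of $G$ to $B$, so $G$ is acyclic. The prisms double the degrees in $B$, the new vertices have degree $3$, and the links have bounded length.

Two 3-connected graphs with at least three common vertices have a 3-connected union. The faces of $B$ corresponding to two adjacent faces of the grid share all vertices of a link. The triangle of a flag shares its three vertices with the face of the grid in which it was placed. So the prisms of $G$, and those of $H_k$, can be added one at a time while preserving 3-connectivity.
\qed\end{proof}

\subsection{Constructing an upward drawing}

Suppose that $\Phi$ has a satisfying assignment. Put $p_i=M$ if $\xi_i$ is true, and $p_i=-M$ otherwise. Let $\lambda_{ij}=0$ on reference rings, and $\lambda_{ij}=p_i+a_{ij}$ on the others. Then $\lambda_{ij}\in\{0,-M,-2M,-3M\}$ on positive rings, and $\lambda_{ij}\in\{0,M,2M,3M\}$ on negative rings. Since all clauses are satisfied, for every $j$ there is an $i$ with $\lambda_{ij}=0$.

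We first draw the grid alone, disregarding the words.

\begin{lemma}\label{lem:skeleton}
There is a constant $N$, depending only on $q$, with the following property. Let $\gamma$ be a generic balanced curve with at most $q$ turns on any sloped surface. Then the grid can be embedded in an annular neighborhood of $\gamma$, with generic curves as rings and spokes, so that
\begin{enumerate}
\item[(i)] both curves through $v_{ij}$ have label $\lambda_{ij}$ there, and the profile of every link has at most $N$ terms;
\item[(ii)] the labels lie in $[-c,c]$ on reference rings, and in $[-3M-1,3M+1]$ on spokes;
\item[(iii)] every link of a positive ring is split into two parts by a point with label $-3M$, and a part incident to $v_{ij}$ has all its labels in $[-3M-1,\lambda_{ij}+c]$;
\item[(iv)] the same holds on negative rings with $3M$ and $[\lambda_{ij}-c,3M+1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
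Direct $\gamma$ so that it goes up at some point $o$. Choose coordinates $(x,y)$ on a neighborhood $U=\R/\Z\times[-\eta,\eta]$ such that $\gamma$ is the circle $y=0$, the point $o$ is the origin, and $\omega=dx+dy$ on the square $Q=[-\eta,\eta]^2$. This is possible, since near $o$ we may take $x=h-y$ for the local height $h$ with $h(o)=0$. For small $\eta$ all circles $y=\mathrm{const}$ have the same profile. Read from $x=0$, it starts and ends with $0$ and has at most $q+1$ terms.

\emph{The initial drawing.} Draw $C_j$ as the circle $y=y_j$, where $-\eta<y_0<\dots<y_\rho<\eta$. Draw the spokes as a bundle of vertical segments very close to the $y$-axis. Between two consecutive rings we may shift the left-to-right order of the bundle cyclically. To this end, several rightmost spokes bend to the right, run around $U$ along parallel circles, and bend upwards again just to the left of the bundle. Inside $Q$ their directions stay between $\partial_x$ and $\partial_y$, so no turns arise there. Using such shifts, we arrange that on every ring $C_j$ the rightmost spoke $i$ has $\lambda_{ij}=0$. At this stage all labels inside $Q$ are $0$, and all labels lie in $[-q,q]$.

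\emph{Twists.} Fix a smooth non-increasing function $\beta:[0,1]\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ near $1$. For even $k$ with $|k|\le3M$, define a diffeomorphism of the complex unit disc by
\[
T_k(\zeta)=\zeta\, e^{\mathrm{i}\pi k\beta(|\zeta|)}.
\]
It is the identity near the boundary and on the \emph{core} $|\zeta|\le1/2$. The image of a diameter $s\mapsto se^{\mathrm{i}\psi}$ has the tangent
\[
e^{\mathrm{i}\psi}\,e^{\mathrm{i}\pi k\beta(|s|)}\,\bigl(1+\mathrm{i}\pi k|s|\beta'(|s|)\bigr),
\]
and the last factor has its argument in $(-\pi/2,\pi/2)$. With respect to $dx+dy$, the two coordinate axes have $\theta=\pm1/4$. Hence, their images have label $0$ near the boundary, label $k$ in the core, and labels in $[\min(0,k)-1,\max(0,k)+1]$ throughout. After a small perturbation of $T_k$ away from the core and the boundary, these images are generic. We fix these finitely many maps once and for all. Translated and scaled copies of them have the same effect on labels in any disc in $Q$.

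\emph{Twisting the rings.} Let $C_j$ be positive. Apply $T_{-3M}$ in a small disc around $(0,y_j)$ that meets no other ring and in which the spokes are vertical. We choose the bundle so narrow that all $v_{ij}$ lie in the core, and that the image of each spoke in the disc has the same profile as the image of the $y$-axis. The ring and the spokes now have label $-3M$ in the core. Next, for each $i$, apply $T_{\lambda_{ij}+3M}$ in a much smaller disc around $v_{ij}$, which lies in this core and meets no other spoke. This gives both curves the label $\lambda_{ij}$ at $v_{ij}$. For negative rings we use $T_{3M}$ and $T_{\lambda_{ij}-3M}$. Reference rings are left unchanged.

Every link passes through at most four halves of twisted discs and goes around $U$ at most once. This bounds the length of its profile in terms of $q$ and proves (i). The bounds on labels above give (ii).

For (iii), consider a link of a positive ring from $v_{ij}$ to $v_{i+1,j}$. Split it just before it enters the small disc around $v_{i+1,j}$. The second part has its labels in $[-3M-1,\lambda_{i+1,j}+1]$. If the link stays in the core of the larger disc, the first part has its labels in $[-3M-1,\lambda_{ij}+1]$. Otherwise the link goes around $U$, and the first part has its labels in $[-3M-1,q]$. But then spoke $i$ is the rightmost one, so $\lambda_{ij}=0$ and the required bound holds again. The proof of (iv) is symmetric.
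\qed\end{proof}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $G$ has an upward drawing in an annular neighborhood of every generic balanced curve with at most $q$ turns.
\end{lemma}
\begin{proof}
Start with the drawing from Lemma~\ref{lem:skeleton}. We replace the letters $\circ$ by signs. On a link of spoke $i$ that leaves a reference ring, the $M$ signs get the sum $p_i$. On a link that enters a reference ring, they get the sum $-p_i$. On a link from $v_{ij}$ to $v_{i+1,j}$ in a positive or negative ring, the $3M$ signs get the sum $\lambda_{i+1,j}-\lambda_{ij}$, which is even and at most $3M$ in absolute value.

The word of each link now defines a profile $\alpha'$ from the value of $\lambda$ at its first vertex to the value of $\lambda$ at its last vertex. The profile $\alpha$ of the drawn link has the same ends. We claim that $\alpha$ is a subsequence of $\alpha'$.

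For reference rings and spokes this follows from (i) and (ii), since we have $[-3M-1,3M+1]\subseteq[\lambda_{ij}-D,\lambda_{ij}+D]$ for all $i,j$. On a positive ring, a part incident to $v_{ij}$ has at most $N$ successive labels, all in $[\lambda_{ij}-D,\lambda_{ij}+c]$ by (iii). So the two parts of the link fit into the two shifted copies of $\Omega(-D,c;-D)$ at the ends of $\alpha'$. Negative rings are symmetric.

By Lemma~\ref{lem:zigzag} we may give each link its profile $\alpha'$. Place the switches at the turns, and sharpen the turns to corners. Since every $\lambda_{ij}$ is even, all edges of the links go up. A flag $z$ at $u_k$ lies on the side opposite to the convex wedge. So we can draw $u_kz$ as a short monotone extension of $u_{k-1}u_k$, and draw $u_{k-1}z$ alongside these two edges. This gives an upward drawing of $B$.

Finally, in each face draw $w'_1\dots w'_s$ as a close parallel copy of the boundary. Draw $w_iw'_{i+1}$ as a diagonal of the thin strip between $w_iw_{i+1}$ and $w'_iw'_{i+1}$. The tangents of the new edges are close to those of $w_iw_{i+1}$, so these edges go up as well.
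\qed\end{proof}

\subsection{Recovering an assignment}

In this section $\Sigma$ comes from an arbitrary sloped surface.

\begin{lemma}\label{lem:no}
No $H_k$ has an upward drawing inside a disc in $\Sigma$. If some $H_k$ has an upward drawing inside an annulus in $\Sigma$, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
As $H_k$ is 3-connected, the disc or annulus can be oriented so that the rotations are the prescribed ones. The flags then force all turns of the reference rings $C_r$ and $C_{r+m+1}$, where $r=(2k-1)(m+1)$, and both rings have turning number $0$. By $(*)$ neither bounds a disc in $\Sigma$. This proves the first claim. In the second case it follows that the region between the two rings is an annulus in $\Sigma$. It contains one ring for each clause.

Let $p_i$ be the sum of the label changes at the $M$ free vertices on the link from $v_{ir}$ to $v_{i,r+1}$. Then $|p_i|\le M$. For $r<j\le r+m$, the part of spoke $i$ from $v_{ir}$ to $v_{ij}$ has turning number $p_i+a_{ij}$. We declare $\xi_i$ true if and only if $p_i>0$.

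Let $C_j$, $r<j\le r+m$, be a positive ring. Round the corners of the rings and spokes, and apply Lemma~\ref{lem:annulus} to the annulus between $C=C_r$ and $C'=C_j$. All the vertices $v_{ir}$ have the same even label on $C_r$, and we normalize $\varphi$ so that it is $0$. Then $|\varphi(v_{ir})|<1/2$, and $|\varphi|\le c+1/2$ on all of $C_r$.

Let $\ell_i$ be the label of $C_j$ at $v_{ij}$. It differs from $\varphi(v_{ij})-\varphi(v_{ir})$ by less than $1$. By Lemma~\ref{lem:annulus}(i), this difference is within $1$ of the change of $\theta$ along the spoke, which in turn is within $1$ of the turning number. Hence,
\begin{equation}\label{eq:spoke}
|\ell_i-(p_i+a_{ij})|<3.
\end{equation}

Consider the link from $v_{ij}$ to $v_{i+1,j}$. Before its free vertices the labels are at most $\ell_i+c$. Along the free vertices they are at most $\ell_i-D+3M\le\ell_i$. After them they are at most $\ell_{i+1}+c$. Choose $i$ with $\ell_i$ maximum. Then $\varphi\le\ell_i+c+1/2$ on all of $C_j$.

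On the other hand, Lemma~\ref{lem:annulus}(ii) gives a point of $C_j$ with $\varphi\ge-c-3/2$. So $\ell_i\ge-2c-2$, and \eqref{eq:spoke} yields
\[
p_i+a_{ij}>-2c-5>-M.
\]
Since $p_i\le M$, this excludes $a_{ij}=-2M$. Thus, $\xi_i$ occurs in the clause, $a_{ij}=-M$, and $p_i>0$. The clause is satisfied.

For a negative ring the same argument with reversed inequalities gives an $i$ with $p_i+a_{ij}<M$. Then $\xi_i$ occurs in the clause and $p_i<0$.
\qed\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $\Phi$ is not satisfiable. Then at most $2\kappa$ of the digraphs $H_k$ have pairwise disjoint upward drawings on a sloped surface of complexity $\kappa$.
\end{lemma}
\begin{proof}
Write $\kappa=g+b$, where $g$ is the Euler genus and $b$ is the number of punctures and zeros. Then $\chi(\Sigma)=2-g-b$. Also $\kappa\ge1$, since every vector field on the closed sphere has a zero. At most $b$ of the drawings contain a zero, and we discard them. If at most one drawing remains, we are done, as $b+1\le2\kappa$.

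Otherwise take pairwise disjoint compact regular neighborhoods in $\Sigma$ of the remaining drawings. Attach every component of their complement that is a disc to the neighborhood it borders. We obtain disjoint connected subsurfaces with non-empty boundary, one for each drawing. By Lemma~\ref{lem:no}, none of them is a disc or an annulus. So each is a M\"obius band or has Euler characteristic at most $-1$.

There are at most $g$ disjoint M\"obius bands. The remaining components of the complement have non-empty boundary and are not discs, so their Euler characteristics are at most $0$. By additivity, at most $g+b$ of our subsurfaces have negative Euler characteristic. In total there were at most $b+g+(g+b)=2\kappa$ drawings.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

By Lemma~\ref{lem:G}, $|V(G)|\le Ktnm$ for a constant $K\ge1$. Choose $t$, polynomially bounded in $nm$, with $t^{\varepsilon}>2Knm$. Then $t>2|V(G)|^{1-\varepsilon}$, and $G$ is constructed in polynomial time.

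If $\Phi$ is satisfiable, Lemma~\ref{lem:yes} gives (a). Suppose that it is not, and let $|W|+\kappa\le|V(G)|^{1-\varepsilon}$. Then $G-W$ contains at least $t-|W|>2\kappa$ of the digraphs $H_k$. So Lemma~\ref{lem:count} gives (b).

It remains to treat cellular embeddings in a closed surface $S$. Let $U$ be the annulus from the proof of Lemma~\ref{lem:skeleton}. Independently of $\Phi$, fix a graph embedded in $\Sigma$ with generic edges that contains $\partial U$, has the vertices $(0,\pm\eta)$, and has the interior of $U$ as its only face in $S$ that is not a disc. Subdivide its edges at their turns and direct them upwards. Inside $U$ place $G$, omitting the vertices added in the two end faces of the grid. Add an edge from $(0,-\eta)$ to $v_{1,0}$ and an edge from $v_{1,\rho}$ to $(0,\eta)$. This defines a cellular embedding up to homeomorphism.

If $\Phi$ is satisfiable, Lemma~\ref{lem:yes} realizes this embedding by an upward drawing, with the two added edges running almost vertically in $Q$. Conversely, in any drawing with this embedding, the digraphs $H_k$ lie in $t$ pairwise disjoint annuli. If $t$ exceeds the number of zeros, one of the annuli lies in $\Sigma$, and $\Phi$ is satisfiable by Lemma~\ref{lem:no}. \qed

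\section{Algorithm}\label{sec:alg}

Let $G$ now be a connected digraph with at least one edge and a planar combinatorial embedding. Two consecutive edges at a vertex form a \emph{wedge}. It is \emph{straight} if one edge enters the vertex and the other leaves it. In an upward drawing in $\Sigma$ the embedding is \emph{bimodal}, i.e., the incoming edges at each vertex are consecutive. Each source and each sink has exactly one \emph{concave} wedge, the one containing the level directions. All remaining non-straight wedges are convex.

For a face $f$, let $\rot(f)$ be the number of its convex wedges minus the number of its concave wedges. This is the turning number of a curve that follows the boundary inside $f$. If $\overline S$ is a sphere, $(*)$ therefore gives
\begin{equation}\label{eq:face}
\rot(f)=2-2\,\ind(f)\qquad\text{for every face } f.
\end{equation}

\subsection{Plane-like types}

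\begin{lemma}\label{lem:matching}
Let $\tau$ be plane-like. Then $G$ has an upward drawing respecting its embedding on some sloped surface of type $\tau$ without zeros if and only if the following holds. The embedding is bimodal, and one can distribute the punctures among the faces and choose one concave wedge at every source and sink so that \eqref{eq:face} is satisfied.
\end{lemma}
\begin{proof}
Necessity was shown above. For sufficiency we first subdivide faces as in~\cite{BBLM94}. Let $f$ be a face that has no puncture but has a concave wedge. Since $\rot(f)=2$, among its non-straight wedges there is a concave one, at a vertex $u$, followed by two convex ones, at $v$ and $w$. Suppose that $u$ is a source, the other case being symmetric. Non-straight wedges alternate along $f$ between outgoing and incoming pairs of edges, so the wedge at $w$ is formed by outgoing edges. Add the edge $wu$ inside $f$. It splits the wedge at $u$ into two straight wedges and the wedge at $w$ into two convex ones. Bimodality and \eqref{eq:face} are preserved, and one concave wedge disappears. We repeat this until every face without punctures has two convex wedges and no concave one.

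We claim that the resulting digraph is acyclic. Give convex, straight and concave wedges the sizes $0$, $1$ and $2$. The sizes at each vertex sum to $2$, and $\rot(f)$ is the number of wedges of $f$ minus their total size. Suppose that a directed cycle of length $\ell\ge1$ bounds a closed disc with $n_0$ vertices, $n_1$ edges and $n_2$ faces. By bimodality, at each vertex of the cycle the wedges inside the disc have total size $1$. Summing over the faces in the disc and using Euler's formula, we get
\[
\sum_f\rot(f)=(2n_1-\ell)-(2n_0-\ell)=2n_2-2.
\]
By \eqref{eq:face}, the indices in the disc sum to $1$. This is impossible, as $\tau$ is plane-like.

Now choose heights of the vertices that increase along the edges. Near each vertex, define $h$ as a linear function in a chart in which the edges form the prescribed wedges. Extend $h$ without critical points along thin strips around the edges. A face without punctures is bounded by two directed paths meeting in two convex wedges. So $h$ extends over it without critical points, with level arcs joining the two paths.

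Over each remaining face $f$, extend $h$ to an arbitrary Morse function. By $(*)$ and \eqref{eq:face}, the indices of its critical points in $f$ sum to the prescribed value $\ind(f)$. After creating enough pairs of critical points with indices $1$ and $-1$, we can divide them into groups, one for each puncture assigned to $f$, whose index sums are the indices of these punctures. Remove pairwise disjoint closed discs in $f$ that enclose the groups. What remains of the sphere is diffeomorphic to a punctured sphere. The form $dh$ makes it a sloped surface of type $\tau$ without zeros, on which $G$ is drawn upward.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:dich}]
Let $\tau$ be plane-like. The number of punctures is fixed, so there are polynomially many ways to distribute them. For each distribution, \eqref{eq:face} determines how many concave wedges every face must receive. Assigning the sources and sinks to incident faces with these demands is a bipartite matching problem. So the condition of Lemma~\ref{lem:matching} can be tested in polynomial time.

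If $\tau$ is not plane-like, fix a sloped surface of type $\tau$ and turn its zeros into punctures. It has a balanced curve by Lemma~\ref{lem:balanced}. All surfaces of type $\tau$ have the same complexity, so Theorem~\ref{thm:gap} shows that the problem is \cNP-hard.
\qed\end{proof}

\subsection{Certificates for the cylinders and the sphere}

\begin{proof}[of Theorem~\ref{thm:cyl}]
Hardness follows from Theorem~\ref{thm:gap}, so it remains to show membership in \cNP. On the sphere an upward drawing can meet a pole only in a source or a sink, which can be moved off the pole. Hence, the sphere and the standing cylinder give the same problem; see also~\cite{ABBG11}. Our certificates are supergraphs, in the spirit of~\cite{ABBGH15,FRU92}.

Take an upward drawing on a cylinder, with the vertices on distinct levels. From every vertex follow its level curve in both directions until it meets the drawing, if it does. This cuts the faces into linearly many curvilinear trapezoids and, on the standing cylinder, two ends. Each trapezoid has one vertex on its lower side and one on its upper side. Join these two by an upward edge. We obtain a bimodal plane supergraph $G'$ of linear size, possibly with loops and multi-edges. It has no concave wedges, except at the lowest and the highest vertex on the standing cylinder. By \eqref{eq:face} it has the following properties.
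\begin{itemize}
\item On the standing cylinder, $G'$ is acyclic, it has one source and one sink, and every face has exactly two non-straight wedges.
\item On the rolling cylinder, $G'$ has no sources or sinks, two faces have only straight wedges, and every other face has exactly two non-straight wedges. Moreover, there are positive edge weights, namely the integrals of $dy$, such that the two directed sides of each of the latter faces have equal weight.
\end{itemize}
These properties can be checked in polynomial time, the existence of weights by linear programming. We show that they are sufficient.

In the first case, construct $h$ as in the proof of Lemma~\ref{lem:matching}, but with a non-degenerate minimum at the source and a non-degenerate maximum at the sink. We get a Morse function on the sphere with only these two critical points. It is the usual height up to a change of coordinates.

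In the second case, the same local construction gives a closed 1-form without zeros whose integrals along the edges are the weights. In the two exceptional faces we keep only a collar of the boundary. The result is a compact annulus whose two boundary curves go up. As in the proof of Lemma~\ref{lem:annulus}, every orbit of $Y^\perp$ leaves the annulus in both directions. Along each boundary curve $Y^\perp$ points always inwards or always outwards, so every level curve joins the two boundary curves. Thus, the annulus can be identified with $[0,1]\times\R/\Z$ so that the form is a positive multiple of $dy$. This gives an upward drawing on the rolling cylinder.
\qed\end{proof}

\end{document}
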